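\documentclass[10pt,twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{enumerate}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Fact}{Fact}[section]
\theoremstyle{remark}
\newtheorem{Rem}{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Enc}{\mathrm{Enc}}
\newcommand{\Dec}{\mathrm{Dec}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\win}{w_{\mathrm{in}}}
\newcommand{\wout}{w_{\mathrm{out}}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title{How Much Leakage Can a Private Circuit Withstand? A Percolation Perspective}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A private circuit maps a randomly encoded input to an encoded output so that leakage from its wires reveals almost nothing about the input. When each wire leaks independently with probability $p$, general constructions are known for small constant $p$, and for every $p<1$ if the gates may grow with $p$. We show that the gates must grow. Over every finite basis there is a $p<1$ at which most functions have no statistically private circuit of any size, under any fixed encoding that is much shorter than their circuit complexity. For gates with $h$ inputs and one output, this happens whenever $2h(1-p)^2<1$, and hence for all $p>1/2$ at fan-in two. A construction matching this bound up to a constant shows that the leakage threshold is $1-\Theta(h^{-1/2})$. For randomized gates with $k\le h$ outputs it is $1-\Theta((hk)^{-1/2})$. We also prove that noisy leakage must be sufficiently noisy: general private computation is impossible if the Bhattacharyya coefficient of the leakage channel is below $1/(h+k-1)$.
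\end{abstract}

\section{Introduction}

A device that computes on a secret exposes more than its output. Its power consumption and electromagnetic emissions carry noisy information about every intermediate value. The standard countermeasure is \emph{masking}, in which the secret is randomly encoded and the computation is carried out on the encoding \cite{Chari,ISW,PR}. For example, a smart card may split its key into random shares that are never recombined.

A widely used abstraction of this setting is the \emph{random probing model}. Each wire of a circuit reveals its value independently with probability $p$. The encoder and decoder are assumed not to leak, and for this reason they must be simple and must not depend on the function being computed. Security in this model implies security against broad classes of noisy measurements \cite{DDF}. Merely storing a secret is possible for every $p<1$, since enough additive shares will do. It is natural to ask whether the same is true of computing on it.

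In this paper, we ask how large $p$ can be for a given type of gate. We show that no finite set of gates works for all $p<1$, and we determine up to an absolute constant how the least admissible value of $1-p$ depends on the size of the gates.

\subsection{Related Work}

Private circuits were introduced in \cite{ISW}. Ajtai \cite{Ajtai} showed that a constant leakage probability can be withstood, and further constructions appear in \cite{ADF,AIS}. The expansion method of Ananth, Ishai and Sahai \cite{AIS} gives explicit constants. It was developed in \cite{BCPRT}, where $p$ is about $2^{-8}$, and the design of compilers for this model remains active \cite{BRT,BNR}.

The reference \cite{AIS} is the closest to our work. It shows that for each $p<1$ some finite basis supports private computation. It also proves that for each basis some $p<1$ is too large, but only for the stronger notion of \emph{leakage tolerance}, in which the input is not encoded. This leaves open the standard setting, where the encoder can supply correlated randomness along with the input. To our knowledge, no $p<1$ had been ruled out for general encodings, even at fan-in two. For noisy leakage, \cite{FRRTV} handles binary symmetric noise with the help of leak-free components that output many correlated bits. Our results show that such components must grow as the noise vanishes.

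The corresponding question for reliability is classical. Gates of fan-in $h$ that err with probability $\beta$ cannot support general reliable computation if $h(1-2\beta)^2<1$ \cite{ES}. That result bounds the information that survives in a circuit, whereas we must show that information escapes from it.

We borrow several ideas. Percolation has been used to study noisy classical and quantum circuits \cite{PW,Aharonov}, and connectivity arguments are used in \cite{DFZ} to prove the security of a masking scheme. The exchange of disagreement clusters between two independent samples is due to van den Berg \cite{vdB}. The principle that a transcript which hides the input can serve as advice for computing the function comes from instance hiding \cite{AFK}. We count real-parameter models by sign patterns, as in \cite{Warren,GJ}.

\subsection{Our Contributions}

We consider gates with at most $h$ inputs and $k$ outputs.
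\begin{enumerate}[(i)]
\item We show that above an explicit leakage probability, almost no function of $n$ bits has a private circuit unless the encodings have $\Omega(2^n/n)$ bits (Theorem \ref{thm:probing}). The circuit size and the form of the encodings are unrestricted. For $k=1$ the condition is $p>1-1/\sqrt{2h}$.
\item We prove an impossibility result for general memoryless leakage, including binary symmetric and Gaussian noise (Theorem \ref{thm:noisy}).
\item We give a construction which, together with (i), shows that the leakage threshold is $1-\Theta((hk)^{-1/2})$ for all $k\le h$ (Theorem \ref{thm:threshold}).
\item For fan-in two with explicit copy gates, we rule out every $p>0.403$ (Proposition \ref{prop:copy}).
\end{enumerate}
We do not determine the exact threshold for any fixed basis.

Section \ref{sect:model} sets up the model. Section \ref{sect:converse} contains the impossibility results, and Section \ref{sect:threshold} the construction and the threshold. Section \ref{sect:conclusion} concludes. The facts that we quote are collected in Appendix \ref{app:prelim}, and our proofs are in Appendix \ref{app:proofs}.

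\section{Problem Formulation}\label{sect:model}

Throughout, $h\ge2$ and $k\ge1$ are integers. We write $\TV$ for total variation distance, $\|\cdot\|$ for the Euclidean norm and its operator norm, and $\oplus$ for addition modulo 2.

\subsection{Computing on Encoded Data}

An \emph{$(h,k)$-circuit} is a finite acyclic network of binary \emph{variables} and \emph{gates}. A gate $g$ reads at most $h$ variables and produces at most $k$ variables according to an arbitrary conditional law $\phi_g$. A fair coin, for instance, is a gate that reads nothing. Each variable is either an input variable or is produced by exactly one gate. Every finite basis is covered by some choice of $(h,k)$.

An \emph{encoder} is a conditional law $\Enc(\win|x)$ of the input variables given $x\in\{0,1\}^n$. A \emph{decoder} reads a list $\wout$ of variables designated by the circuit, and outputs $y\in\{0,1\}^m$ with probability $\Dec(y|\wout)$. The \emph{width} $N\ge1$ of the pair $(\Enc,\Dec)$ is the total length of $\win$ and $\wout$.

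Each reading of a variable, by a gate or by the decoder, uses its own \emph{wire}. Let $d(v)$ be the number of wires carrying the variable $v$. We place no upper bound on $d(v)$. Gate outputs that are never read are omitted, so only an input variable can have $d(v)=0$.

\subsection{Leakage and Privacy}

A \emph{leakage channel} is a pair $Q=(Q_0,Q_1)$ of probability measures. Independently of the other wires, a wire carrying the bit $a$ emits a sample from $Q_a$. The adversary sees the collection $L$ of all these samples. The Bhattacharyya coefficient of the channel is
\[
Z=\int\sqrt{\mathrm{d}Q_0\,\mathrm{d}Q_1}.
\]
In \emph{$p$-probing}, the sample is $a$ with probability $p$ and an erasure with probability $q=1-p$, so that $Z=q$.

Let the input $X$ be uniform on $\{0,1\}^n$, let $W$ be the vector of all variables, and let $Y$ be the decoder output. For a target function $f:\{0,1\}^n\to\{0,1\}^m$, the \emph{error} and the \emph{privacy loss} of a circuit are
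\[
\delta=\P(Y\ne f(X)),\qquad \epsilon=\TV(P_{XL},P_X\otimes P_L).
\]
Both are averages over the input. Lower bounds on them therefore apply to the usual worst-case definitions as well.

\subsection{The Leakage Threshold}

We say that $(h,k)$-circuits \emph{withstand} $Q$ if for all $n,m,\kappa$ there is a pair $(\Enc,\Dec)$ of width $\mathrm{poly}(n,m,\kappa)$ with the following property. Every $f$ that has an ordinary Boolean circuit of size $s\le2^\kappa$ has an $(h,k)$-circuit of size $\mathrm{poly}(s,n,m,\kappa)$ with $\delta=0$ and
\begin{equation}\label{eq:worst}
\max_{x,x'}\TV(P_{L|X=x},P_{L|X=x'})\le2^{-\kappa}.
\end{equation}
The \emph{leakage threshold} $p^*(h,k)$ is the supremum of those $p$ for which $(h,k)$-circuits withstand $p$-probing.

Observe that no single function can serve as a counterexample for all encoders, because the encoder could output an additive sharing of $f(x)$. An impossibility proof must use the fact that one encoder serves many functions.

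\subsection{Technical Definitions}

The \emph{factor graph} of a circuit is the simple bipartite graph that joins each variable to the gate producing it, by a \emph{production edge}, and to each gate reading it, by a \emph{reading edge}. The \emph{terminals} are the at most $N$ variables that occur in $\win$ or $\wout$. All paths below are simple.

Let $\Lambda_v(a)$ be the likelihood of the samples on the wires of $v$ when $W_v=a$. Given $L$, the posterior probability of $(X,W)=(x,w)$ is proportional to
\begin{equation}\label{eq:posterior}
\Enc(\win|x)\prod_g\phi_g(w)\prod_v\Lambda_v(w_v).
\end{equation}

Fix $(\Enc,\Dec)$. A \emph{model of size at most $r$} consists of at most $r$ binary variables, at most $r$ nonnegative factors $\psi_i$ that each depend on at most $h+k$ variables, and a choice of one variable for each position of $\win$ and $\wout$. It defines
\begin{equation}\label{eq:model}
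\Pi(x,y)=\sum_w\Enc(\win|x)\Dec(y|\wout)\prod_i\psi_i(w).
\end{equation}
The model \emph{represents} a law of $(X,Y)$ if that law is proportional to $\Pi$. Its \emph{predictor} maps $x$ to the lexicographically first maximizer of $\Pi(x,\cdot)$. We call $f$ \emph{$(r,\eta)$-hard} if the predictor of every model of size at most $r$ agrees with $f$ on at most a fraction $2^{-m}+\eta$ of the inputs.

\subsection{Results Overview}

If a circuit is correct and private, the adversary's posterior is close to the uniform law on the graph of $f$, and so it essentially determines $f$. Lemmas \ref{lem:count} and \ref{lem:attack} show that for most $f$ such a posterior cannot be represented by a small model. Theorems \ref{thm:probing} and \ref{thm:noisy} follow by showing that strong leakage leaves only a small model, however large the circuit is. Proposition \ref{prop:construction} gives the construction, and Theorem \ref{thm:threshold} combines the two directions.

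\section{Impossibility Under Strong Leakage}\label{sect:converse}

\subsection{Small Models Break Privacy}

\begin{Lemma}\label{lem:count}
For every $\eta>0$ there is $c_0=c_0(h,k,m,\eta)>0$ such that the following holds with $r=c_02^n/n$. For every pair $(\Enc,\Dec)$ of width $N\le r$, all but a fraction $\exp(-\eta^22^n)$ of the functions $f$ are $(r,\eta)$-hard.
\end{Lemma}
\begin{IEEEproof}
See Appendix \ref{app:proofs}.
\end{IEEEproof}

\begin{Lemma}\label{lem:attack}
Suppose that $f$ is $(r,\eta)$-hard. Let $V$ be a random variable such that, with probability at least $1-\xi$, the law of $(X,Y)$ given $V$ is represented by a model of size at most $r$. Then
\[
\TV(P_{XV},P_X\otimes P_V)\ge1-2^{-m}-2\delta-\eta-\xi.
\]
\end{Lemma}
\begin{IEEEproof}
See Appendix \ref{app:proofs}.
\end{IEEEproof}

\subsection{Random Probing}

Call a variable \emph{hidden} if all its wires are erased. Variables are hidden independently, with probabilities $q^{d(v)}$. Let $H$ be the subgraph of the factor graph induced by the gates and the hidden variables.

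When $hq>1$, the component of a terminal in $H$ can have arbitrarily large expected size. This happens, for example, if the terminal is the root of a deep $h$-ary tree. Bounding whole components therefore cannot take us beyond $q$ of order $1/h$. We instead consider the \emph{core} $\cK$, which consists of the hidden terminals and all vertices that lie on a path in $H$ between two distinct terminals.

\begin{Lemma}\label{lem:core}
Under $p$-probing, the law of $(X,Y)$ given $L$ is represented by a model of size at most $|\cK|+N$.
\end{Lemma}
\begin{IEEEproof}
See Appendix \ref{app:proofs}.
\end{IEEEproof}

Since both ends of a core path are terminals, these paths can be counted by a Euclidean operator norm. Let
\begin{equation}\label{eq:q0}
q_0(h,k)=\frac{1}{\sqrt{2hk+2(h-1)(k-1)}}.
\end{equation}

\begin{Lemma}\label{lem:size}
If $q<q_0(h,k)$, there is a constant $C_1=C_1(h,k,q)$ such that $\E|\cK|\le C_1N$ for every $(h,k)$-circuit.
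\end{Lemma}
\begin{IEEEproof}
See Appendix \ref{app:proofs}.
\end{IEEEproof}

These lemmas give our first main result.

\begin{Theorem}\label{thm:probing}
Suppose that $1-p<q_0(h,k)$, and let $m\ge1$ and $\eta>0$. There is $c>0$ such that the following holds for every $n$ and every pair $(\Enc,\Dec)$ of width $N\le c\,2^n/n$. For all but a fraction $\exp(-\eta^22^n)$ of the functions $f:\{0,1\}^n\to\{0,1\}^m$, every $(h,k)$-circuit under $p$-probing satisfies
\begin{equation}\label{eq:main}
\epsilon+2\delta\ge1-2^{-m}-2\eta.
\end{equation}
\end{Theorem}
\begin{IEEEproof}
See Appendix \ref{app:proofs}.
\end{IEEEproof}

\begin{Rem}
The right hand side of \eqref{eq:main} can be made arbitrarily close to 1. For such functions, the privacy loss of a correct circuit is nearly the largest possible.
\end{Rem}

\begin{Rem}
Suppose that the encoder and decoder may depend on $f$, but have Boolean circuits of size at most $c\,2^n/n$, counting their input and output bits. There are $\exp(O(c\,2^n))$ such pairs. For small $c$, a union bound shows that \eqref{eq:main} still holds for almost all $f$. This is optimal up to the value of $c$: the circuit could forward shares of $x$ to a decoder that evaluates $f$ with $O(2^n/n)$ gates \cite{Lupanov}. Thus the leaky circuit saves at most a constant factor in leak-free hardware.
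\end{Rem}

\subsection{Noisy Leakage}

Under Gaussian or binary symmetric noise, no variable is revealed with certainty, and the posterior need not factorize. We therefore let $(X',W')$ be a second sample from the posterior, conditionally independent of $(X,W)$ given $L$. Let $\cD=\{v:W_v\ne W'_v\}$. Let $\cC$ be the set of variables joined to a terminal by a path whose variables, including both ends, all lie in $\cD$. In particular, $\cC$ contains every terminal in $\cD$.

\begin{Lemma}\label{lem:bhatt}
For every set $S$ of variables,
\[
\P(S\subseteq\cD)\le\prod_{v\in S}Z^{d(v)}.
\]
\end{Lemma}
\begin{IEEEproof}
See Appendix \ref{app:proofs}.
\end{IEEEproof}

The next lemma shows that variables which $\cC$ is unlikely to reach can be disclosed at little cost in privacy.

\begin{Lemma}\label{lem:swap}
Let $R$ be a fixed set of variables, and let $V=(L,(W_v)_{v\notin R})$. Then
\[
\TV(P_{XV},P_X\otimes P_V)\le\epsilon+\P(\cC\not\subseteq R).
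\]
\end{Lemma}
\begin{IEEEproof}
See Appendix \ref{app:proofs}.
\end{IEEEproof}

\begin{Theorem}\label{thm:noisy}
Let $b=h+k-1$. Suppose that the channel $Q$ has $0<Z<1/b$, and let
\[
0<\alpha<1-\frac{\ln b}{\ln(1/Z)}.
\]
Then the conclusion of Theorem \ref{thm:probing} holds for leakage through $Q$, with the condition on the width replaced by $N\le c\,2^{\alpha n}$. In particular, $(h,k)$-circuits do not withstand $Q$.
\end{Theorem}
\begin{IEEEproof}
See Appendix \ref{app:proofs}.
\end{IEEEproof}

\section{The Leakage Threshold}\label{sect:threshold}

We now show that Theorem \ref{thm:probing} has the correct dependence on $h$ and $k$, and then discuss special cases.

\subsection{Withstanding Strong Leakage}

A \emph{link of width $\ell$} delivers one fair bit to two recipients over $\ell$ wires each. For $\ell=1$, it is a fair coin that is read twice. For $\ell\ge2$, it is a gate with $2\ell$ outputs that are uniform subject to their two halves having the same parity, and this parity is the bit. The \emph{overlap} $\omega$ of the link is one minus the total variation distance between the laws of its leakage given the two values of its bit.

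We combine links into one-time pads and use these to encrypt every variable of a circuit that withstands weak leakage. A pad must be shared by up to three gates, whereas a link has only two recipients. A public equality test closes this gap.

\begin{Proposition}\label{prop:construction}
There is an absolute constant $C_0\ge1$ with the following property. Suppose that $\ell=1$ or $2\ell\le k$, and that a link of width $\ell$ has overlap $\omega>0$ under $Q$. If $h\ge C_0\ell/\omega$, then $(h,k)$-circuits withstand $Q$. For $\ell=1$, only fair coins and deterministic gates with one output are needed.
\end{Proposition}
\begin{IEEEproof}
See Appendix \ref{app:proofs}.
\end{IEEEproof}

\begin{Theorem}\label{thm:threshold}
There is an absolute constant $C$ such that for all $h\ge2$ and $1\le k\le h$,
\[
\frac{1}{2\sqrt{hk}}\le q_0(h,k)\le1-p^*(h,k)\le\frac{C}{\sqrt{hk}}.
\]
In particular, $1/\sqrt{2h}\le1-p^*(h,1)\le C/\sqrt h$.
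\end{Theorem}
\begin{IEEEproof}
See Appendix \ref{app:proofs}.
\end{IEEEproof}

\subsection{Special Cases}

For fan-in two, Theorem \ref{thm:threshold} gives $p^*(2,1)\le1/2$. Much of the literature, including \cite{BCPRT,BRT}, duplicates values through copy gates with one input and two outputs. A value that is used $d\ge1$ times then occupies $2d-1$ wires, and the bound improves.

\begin{Proposition}\label{prop:copy}
Let $(h,k)=(2,1)$, and suppose that a variable that is read $d\ge1$ times occupies $2d-1$ independently probed wires. Then the conclusion of Theorem \ref{thm:probing} holds for every $p>0.403$.
\end{Proposition}
\begin{IEEEproof}
See Appendix \ref{app:proofs}.
\end{IEEEproof}

Next, consider binary symmetric noise with crossover probability $\beta\le1/2$. Here $Z=2\sqrt{\beta(1-\beta)}$, and a link of width 1 has overlap $2\beta$. By Theorem \ref{thm:noisy} and Proposition \ref{prop:construction}, $(h,1)$-circuits do not withstand this noise if $\beta\le1/(4h^2)$, and they do if $\beta\ge C_0/(2h)$.

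\subsection{Numerical Example}

Table \ref{table} evaluates our bounds for small gates. Its last column refers to additive Gaussian noise of standard deviation $\sigma$ on the values 0 and 1, for which $Z=e^{-1/(8\sigma^2)}$. The probing entry for $(2,2)$ comes from Theorem \ref{thm:noisy}, and the other probing entries come from Theorem \ref{thm:probing}.

\begin{table}[!htb]
\centering
\caption{Leakage that $(h,k)$-circuits cannot withstand.}\label{table}
\begin{tabular}{cccc}
\hline
$(h,k)$ & Probing & Binary symmetric & Gaussian\\
\hline
$(2,1)$ & $p>0.500$ & $\beta<0.066$ & $\sigma<0.424$\\
$(3,1)$ & $p>0.592$ & $\beta<0.028$ & $\sigma<0.337$\\
$(4,1)$ & $p>0.647$ & $\beta<0.015$ & $\sigma<0.300$\\
$(8,1)$ & $p>0.750$ & $\beta<0.003$ & $\sigma<0.245$\\
$(2,2)$ & $p>0.667$ & $\beta<0.028$ & $\sigma<0.337$\\
\hline
\end{tabular}
\end{table}

\section{Conclusion}\label{sect:conclusion}

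We have shown that general private computation over a finite basis is impossible once the wires leak too much, although private storage remains possible. For random probing, the threshold is $1-\Theta((hk)^{-1/2})$ when $k\le h$.

Several gaps remain. At fan-in two, our upper bounds are far from the leakage probabilities of the known constructions. For binary symmetric noise, we only place the critical crossover probability between the orders $h^{-2}$ and $h^{-1}$. For large $k$, our construction uses randomized gates, and deterministic gates with many outputs may have a lower threshold.

Our adversary is computationally unbounded, and this is necessary if fully homomorphic encryption \cite{Gentry} exists. The encoder could then encrypt the input and pass additive shares of the key to the decoder, which protects against efficient adversaries for every $p<1$.

\appendices

\section{Mathematical Preliminaries}\label{app:prelim}

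We use three known facts. The first is Warren's bound \cite{Warren}, in the form that allows zero signs \cite{GJ}.

\begin{Fact}\label{fact:warren}
A list of $M\ge\nu$ real polynomials of degree at most $r\ge1$ in $\nu$ variables takes at most $(8erM/\nu)^\nu$ sign patterns in $\{-,0,+\}^M$.
\end{Fact}

Listing each polynomial $\nu$ times gives the bound $(8erM)^\nu$ for every $M\ge1$. The second fact is the Schur test.

\begin{Fact}\label{fact:schur}
Let $A$ be a symmetric matrix with nonnegative entries. If $Az\le\gamma z$ entrywise for a positive vector $z$, then $A$ and all its principal submatrices have norm at most $\gamma$.
\end{Fact}

The third is the existence of compilers for a small constant leakage probability \cite{AIS}; see also \cite{Ajtai,ADF,BCPRT}. The conventions on copying and on output wires differ among these papers, but this affects only the value of $p_0$. We need this fact only for Proposition \ref{prop:construction}.

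\begin{Fact}\label{fact:compiler}
There is $p_0\in(0,1)$ such that $(2,1)$-circuits made of deterministic gates and fair coins withstand $p_0$-probing.
\end{Fact}

\section{Proofs of Main Results}\label{app:proofs}

\subsection{Proof of Lemma \ref{lem:count}}

We take $c_0\le1$ and round $r$ down, so that $r$ is an integer with $N\le r\le2^n$. Let $\Delta=h+k$. Adding unused variables and constant factors does not change a predictor. We may thus assume that a model has exactly $r$ variables and $r$ factors, and that each factor has a list of $\Delta$ arguments, possibly repeated. There are at most $r^{N+\Delta r}$ ways to choose these lists together with $\win$ and $\wout$.

Fix one such choice. The factors are specified by $\nu=2^\Delta r$ real table entries. By \eqref{eq:model}, each $\Pi(x,y)$ is a polynomial of degree at most $r$ in these entries. The predictor is determined by the signs of the $2^{n+2m}$ polynomials $\Pi(x,y)-\Pi(x,y')$. By Fact \ref{fact:warren}, the logarithm of the total number of predictors is at most
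\[
(\Delta+1)r\ln r+2^\Delta r\ln(8er2^{n+2m})\le C'rn,
\]
where $C'$ depends only on $\Delta$ and $m$. With $c_0=\min\{1,\eta^2/C'\}$, there are at most $\exp(\eta^22^n)$ predictors.

Let $f$ be uniformly random. By Hoeffding's inequality, it agrees with a fixed predictor on more than a fraction $2^{-m}+\eta$ of the inputs with probability at most $\exp(-2\eta^22^n)$. A union bound completes the proof.

\subsection{Proof of Lemma \ref{lem:attack}}

Let $\hat f_V(x)$ be the first maximizer of $\P(X=x,Y=y\mid V)$ over $y$. Among all estimates of $Y$ from $(X,V)$, the estimate $\hat f_V(X)$ has the least error probability. Comparing it with the estimate $f(X)$ gives $\P(\hat f_V(X)\ne Y)\le\delta$. The event $\{\hat f_V(X)=f(X)\}$ therefore has probability at least $1-2\delta$ under $P_{XV}$.

With probability at least $1-\xi$, the function $\hat f_V$ is the predictor of a model of size at most $r$. Since $f$ is hard and $X$ is uniform, the same event has probability at most $\xi+2^{-m}+\eta$ under $P_X\otimes P_V$. The lemma follows by subtraction.

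\subsection{Proof of Lemma \ref{lem:core}}

We first show that each component of $H-\cK$ has at most one neighbor in $\cK$. Add to $H$ a vertex $*$ adjacent to all hidden terminals. Consider the blocks of the resulting graph, that is, its bridges and maximal 2-connected subgraphs. A vertex of $H$ shares a block with $*$ exactly when it is adjacent to $*$ or lies on a cycle through $*$. These vertices are precisely those of $\cK$.

Suppose that a component of $H-\cK$ has distinct neighbors $a,a'\in\cK$. Then some path from $a$ to $a'$ has a nonempty interior contained in that component. The union of the blocks containing $*$ is connected, so it contains a second path from $a$ to $a'$. The two paths form a cycle. All edges of a cycle lie in one block, so the first path also lies in a block containing $*$. This contradicts the fact that its interior avoids $\cK$.

Now substitute the values of the revealed variables in the gate factors of \eqref{eq:posterior}. For a hidden variable, $\Lambda_v$ is constant. Sum over the variables of each component of $H-\cK$. None of them is a terminal, so the encoder and decoder are not involved. There are three cases.
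\begin{enumerate}[(i)]
\item A component with no neighbor in $\cK$ contributes a constant.
\item The components attached to a variable $v\in\cK$ contribute a function of $w_v$.
\item The components attached to a gate $g\in\cK$, summed together with $\phi_g$, contribute a function of the at most $h+k$ neighbors of $g$ in $\cK$.
\end{enumerate}
We are left with one factor for each vertex of $\cK$. We retain each revealed terminal as a variable, with an indicator factor that fixes its value. Multiplying by $\Dec(y|\wout)$ and summing gives a model of size at most $|\cK|+N$.

\subsection{Proof of Lemma \ref{lem:size}}

Write $q_0=q_0(h,k)$, and note that $2hq_0^2\le1$ and $q_0\le1/2$. Let
\[
\gamma=2(h-1),\qquad \lambda=\gamma q_0.
\]
Give an edge $a$ of the factor graph the scale $s_a=1$ if it is a reading edge, and $s_a=\lambda$ if it is a production edge. We define symmetric matrices $A,B$ and a vector $u$, all indexed by edges, by
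\begin{align*}
A_{aa'}&=s_as_{a'} &&\text{if $a\ne a'$ share a gate},\\
B_{aa'}&=q^{d(v)}/(s_as_{a'}) &&\text{if $a\ne a'$ share a variable $v$},\\
u_a&=q^{d(v)}/s_a &&\text{if $a$ meets a terminal $v$}.
\end{align*}
All other entries are zero.

A path $v_0,g_1,v_1,\ldots,g_t,v_t$ between distinct terminals lies in $H$ with probability $\prod_{i=0}^tq^{d(v_i)}$. Because the scales cancel, this is the term indexed by the edges of the path in the expansion of $u^{\top}A(BA)^{t-1}u$. All terms of the expansion are nonnegative, so
\begin{equation}\label{eq:series}
\E|\cK|\le N+\|u\|^2\sum_{t\ge1}(2t+1)\|A\|^t\|B\|^{t-1}.
\end{equation}
Since $dq^{2d}\le1$ for all $d\ge0$, we have $\|u\|^2\le(1+\lambda^{-2})N$.

The matrix $A$ is block diagonal, with one block for each gate. Each block is a principal submatrix of the block of a gate with exactly $h$ reading edges and $k$ production edges. For this full block, let $z$ equal 1 on reading edges and $\zeta=(h-1)/(\lambda k)$ on production edges. A reading row applied to $z$ gives $h-1+\lambda k\zeta=\gamma$. A production row gives
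\[
\lambda h+\lambda^2(k-1)\zeta
=\lambda^2\zeta\,\frac{hk+(h-1)(k-1)}{h-1}=\gamma\zeta,
\]
by \eqref{eq:q0}. Fact \ref{fact:schur} yields $\|A\|\le\gamma$.

Similarly, $B$ has one block for each variable with $d=d(v)\ge1$. It suffices to treat a variable with $d$ reading edges and one production edge. First replace $q$ by $q_0$, and let $z$ equal 1 on reading edges and $dq_0^{d-1}$ on the production edge. The production row gives $dq_0^d/\lambda=dq_0^{d-1}/\gamma$. A reading row gives
\begin{equation}\label{eq:row}
\frac1\gamma\Big[(d-1)\gamma q_0^d+dq_0^{2d-2}\Big].
\end{equation}
For $d=1$, the bracket equals 1. For $d\ge2$, we have $(d-1)q_0^{d-2}\le1$ and $dq_0^{2d-4}\le2$, so the bracket is at most $(\gamma+2)q_0^2=2hq_0^2\le1$. The block therefore has norm at most $1/\gamma$.

Restoring $q$ multiplies the block by $(q/q_0)^d\le q/q_0$. Hence $\|B\|\le q/(\gamma q_0)$. The series in \eqref{eq:series} is at most $\gamma\sum_{t\ge1}(2t+1)(q/q_0)^{t-1}<\infty$, which proves the lemma.

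\subsection{Proof of Theorem \ref{thm:probing}}

Let $r=c_02^n/n$ be as in Lemma \ref{lem:count}, and take $c=c_0\min\{1,\eta/(C_1+1)\}$. Then $N\le r$. By Lemma \ref{lem:size} and Markov's inequality,
\[
\P(|\cK|+N>r)\le(C_1+1)N/r\le\eta.
\]
By Lemma \ref{lem:core}, we can apply Lemma \ref{lem:attack} with $V=L$ and $\xi=\eta$. This gives \eqref{eq:main} for every $(r,\eta)$-hard $f$ and every circuit. Lemma \ref{lem:count} bounds the fraction of the remaining functions.

\subsection{Proof of Lemma \ref{lem:bhatt}}

For $a\in\{0,1\}^S$, let $\bar a$ be its complement, let $\pi_a=\P(W_S=a)$, and let $\mu_a$ be the density of $L$ given $W_S=a$ with respect to a common dominating measure. Terms with $\pi_a=0$ are omitted. The density $\mu=\sum_a\pi_a\mu_a$ of $L$ is at least $\sqrt{\pi_a\mu_a\pi_{\bar a}\mu_{\bar a}}$ for every $a$. Hence
\begin{align*}
\P(S\subseteq\cD)&=\sum_a\int\frac{\pi_a\mu_a\,\pi_{\bar a}\mu_{\bar a}}{\mu}\\
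&\le\sum_a\sqrt{\pi_a\pi_{\bar a}}\int\sqrt{\mu_a\mu_{\bar a}}.
\end{align*}
By the Cauchy--Schwarz inequality, the last integral does not decrease when we pass to the marginal laws of the samples on the wires of $S$. These marginals are product measures, and on each wire one has the factor $Q_0$ and the other $Q_1$. The integral is thus at most $\prod_{v\in S}Z^{d(v)}$. Finally, $\sum_a\sqrt{\pi_a\pi_{\bar a}}\le1$.

\subsection{Proof of Lemma \ref{lem:swap}}

Fix $L$. Consider the map on pairs $((x,w),(x',w'))$ that exchanges $x$ with $x'$, and exchanges $w_v$ with $w'_v$ for all $v\in\cC$. It leaves $\cD$ and $\cC$ unchanged, so it is an involution.

It also preserves the product of the weights \eqref{eq:posterior} of the two samples. Every input variable in $\cD$ lies in $\cC$, so the two encoder factors are exchanged. For each gate, either all or none of its neighbors in $\cD$ lie in $\cC$, so its two factors are either exchanged or unchanged. The same is true of each $\Lambda_v$.

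Let $W''$ equal $W'$ on $\cC$ and $W$ elsewhere. We have shown that $(X',W'',L)$ has the same law as $(X,W,L)$. If $\cC\subseteq R$, then $W''$ and $W$ agree outside $R$. Consequently,
\[
\TV(P_{XV},P_{X'V})\le\P(\cC\not\subseteq R).
\]
Moreover, $X'$ is conditionally independent of $V$ given $L$, and $(X',L)$ has the law of $(X,L)$. This gives $\TV(P_{X'V},P_X\otimes P_V)=\epsilon$. The lemma follows from the triangle inequality.

\subsection{Proof of Theorem \ref{thm:noisy}}

Choose $\theta\in(Z,1/b)$ so close to $1/b$ that
\[
\tau=\frac{\ln(1/Z)}{\ln(\theta/Z)}<\frac1\alpha.
\]
Consider all paths $P=(v_0,g_1,v_1,\ldots,g_t,v_t)$, $t\ge0$, in the factor graph that start at a terminal and end at a variable. Define the length of $P$ as $|P|=\sum_{i=0}^td(v_i)$.

Let $S_t$ be the sum of $\theta^{|P|}$ over these paths with $t$ gates. Let $S'_t$ be the same sum with each term multiplied by the number of gates that are adjacent to $v_t$ and not on $P$. This number is at most $d(v_0)+1$ if $t=0$, and at most $d(v_t)$ otherwise.

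Since $\theta<1/2$, we have $(d+1)\theta^d\le1$ for $d\ge0$, so $S_0,S'_0\le N$. A path can be extended through a given gate to at most $b$ variables. Each of them has $d\ge1$, and then $\theta^d\le d\theta^d\le\theta$. Thus $S_t,S'_t\le b\theta S'_{t-1}$ for $t\ge1$, and
\begin{equation}\label{eq:paths}
\sum_P\theta^{|P|}\le N_\theta:=\frac{N}{1-b\theta}.
\end{equation}

Let $D$ be the least nonnegative integer with $(Z/\theta)^DN_\theta\le\eta$. Let $R$ be the set of last variables of paths of length at most $D$. If $\cC\not\subseteq R$, some path of length greater than $D$ has all its variables in $\cD$. By Lemma \ref{lem:bhatt} and \eqref{eq:paths},
\[
\P(\cC\not\subseteq R)\le\sum_{|P|>D}Z^{|P|}\le(Z/\theta)^DN_\theta\le\eta.
\]
With $V$ as in Lemma \ref{lem:swap}, we obtain
\begin{equation}\label{eq:upper}
\TV(P_{XV},P_X\otimes P_V)\le\epsilon+\eta.
\end{equation}

From \eqref{eq:paths} we also have $|R|\le\theta^{-D}N_\theta=O(N^\tau)$. Each $v\in R$ has $d(v)\le D$, so at most $(D+1)|R|$ gates are adjacent to $R$. Given $V$, all variables outside $R$ are fixed in \eqref{eq:posterior}. We keep the factors of the gates adjacent to $R$, the factors $\Lambda_v$ for $v\in R$, and an indicator for each terminal outside $R$. The law of $(X,Y)$ given $V$ is then represented by a model of size at most
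\[
N+(D+2)|R|=O(N^\tau\ln(2N)),
\]
where the implied constant depends only on $b,Z,\theta$ and $\eta$.

Since $\alpha\tau<1$, this size is at most $c_02^n/n$ whenever $N\le c\,2^{\alpha n}$ and $c$ is small enough. Lemma \ref{lem:count}, Lemma \ref{lem:attack} with $\xi=0$, and \eqref{eq:upper} now give \eqref{eq:main}.

For the last claim, suppose that $(h,k)$-circuits withstand $Q$. Take $m=1$ and $\kappa=2n$. For large $n$, every $f$ has a Boolean circuit of size at most $2^\kappa$. Hence one pair $(\Enc,\Dec)$ of width $\mathrm{poly}(n)$ achieves $\delta=0$ and $\epsilon\le2^{-2n}$ for every $f$. This contradicts \eqref{eq:main} with $\eta=1/8$.

\subsection{Proof of Proposition \ref{prop:construction}}

Start with a circuit given by Fact \ref{fact:compiler}. Replace each variable that has $d\ge1$ wires by a chain of $d$ variables joined by identity gates, the $i$th of which feeds the $i$th original wire. Call the result the \emph{base circuit}, and let $W$ be its variables. Each of them has at most two readers. Revealing each variable of the base circuit independently with probability $p_0$ is equivalent to $p_0$-probing of the original circuit, so it satisfies \eqref{eq:worst}. Here and below we ignore unread input variables, which leak nothing.

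Fix an integer $J$ with $(3/4)^J\le p_0/2$, and let $t=\lceil\omega^{-1}\ln(6J/p_0)\rceil$.

\emph{Pads.} Give each base variable $v$ three \emph{ends}, one for its producer and two for its readers. Some ends may be unused. For each trial $j\le J$ and each end $a$, create a \emph{bundle} of $t$ fresh links, and let $U_{j,a}$ be the parity of their bits. The two recipients of each link are the end $a$ and a test gate for trial $j$. The test gate outputs the \emph{flag}
\[
F_j=\mathbf 1\{U_{j,1}=U_{j,2}=U_{j,3}\},
\]
which is wired to the ends. The pad $U_v$ is the common parity in the first trial with $F_j=1$, and is 0 if there is no such trial. Each end can compute $U_v$ from its own bundles and the flags.

\emph{Gates.} We represent $v$ by the ciphertext $W_v\oplus U_v$. Each deterministic base gate is replaced by a single gate that decrypts its inputs, applies the base gate, and encrypts the result. For a fair coin, we let the ciphertext be a fair coin, which defines $W_v$. For an input variable, the new encoder supplies the links, flags and ciphertext itself. The new decoder decrypts as any other reader does, and then applies the old decoder. Neither depends on $f$.

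The plaintexts have the same joint law as in the base circuit and are independent of the links. In particular, $\delta=0$. The size and width grow by a factor that depends only on $J$, $t$ and $\ell$. Every gate reads at most $3J(t\ell+1)+2\le C_0\ell/\omega$ wires, for a suitable absolute constant $C_0$.

\emph{Privacy.} The circuit uses a link only through its bit. By the definition of overlap, the leakage of a link can be generated as follows. With probability $\omega$, independently of everything else, the link is \emph{silent}, and its leakage is drawn from a law that does not depend on its bit. Otherwise the leakage is drawn from a law that may depend on the bit.

Let the \emph{record} of $v$ consist of its set of silent links, the bits of its other links, its flags, and its ciphertext. The entire leakage can be generated from the records. Given $X$ and $W$, the records are independent, and the law of the record of $v$ depends only on $W_v$.

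Call $v$ \emph{safe} if each of its bundles contains a silent link and some flag equals 1. This event is independent of $W_v$, and its complement has probability at most
\[
3J(1-\omega)^t+(3/4)^J\le p_0.
\]
Condition on a set of silent links that meets every bundle, and on the bits of the other links. The $3J$ parities are then independent fair bits. Condition further on a nonzero vector of flags. The pad $U_v$ is still uniform, and hence so is the ciphertext.

Thus, given that $v$ is safe, the law of its record does not depend on $W_v$. The two possible laws of the record are therefore within total variation distance $p_0$, and the record can be generated from a $p_0$-probe of $W_v$. The leakage of the new circuit is consequently a randomized function of these probes, and \eqref{eq:worst} follows by data processing.

\subsection{Proof of Theorem \ref{thm:threshold}}

The first inequality is immediate from \eqref{eq:q0}. The second follows from Theorem \ref{thm:probing}, by the argument in the last paragraph of the proof of Theorem \ref{thm:noisy}.

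For the third, let $C=12C_0$. There is nothing to prove if $C\ge\sqrt{hk}$. Otherwise, set $q=C/\sqrt{hk}$, $p=1-q$, and
\[
\ell=\max\{1,\min\{\lfloor k/2\rfloor,\lfloor1/q\rfloor\}\}.
\]
Then $\ell=1$ or $2\ell\le k$. Also $\ell q\le1$ and $\ell\ge\min\{k,1/q\}/3$. A link reveals nothing about its bit if at least one wire to each recipient is erased. Hence
\[
\omega\ge(1-p^\ell)^2\ge(1-e^{-\ell q})^2\ge(\ell q/2)^2.
\]
Using $k\le h$, we obtain
\[
\frac{C_0\ell}{\omega}\le\frac{4C_0}{\ell q^2}\le12C_0\max\Big\{\frac1{kq^2},\frac1q\Big\}\le h.
\]
By Proposition \ref{prop:construction}, $(h,k)$-circuits withstand $p$-probing, and the theorem is proved.

\subsection{Proof of Proposition \ref{prop:copy}}

A variable that is read $d\ge1$ times is now hidden with probability $q^{2d-1}$. Only Lemma \ref{lem:size} is affected. We repeat its proof with this weight in $B$ and $u$, and with
\[
q_0=0.597,\qquad\gamma=\frac1{1-2q_0^2},\qquad\lambda=\gamma q_0.
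\]
We still have $\|u\|^2=O(N)$.

For a gate, let $z$ equal 1 on the two reading edges and $2q_0$ on the production edge. The rows give $1+2\gamma q_0^2=\gamma$ and $2\lambda=\gamma\cdot2q_0$, so $\|A\|\le\gamma$.

For a variable, with $q$ replaced by $q_0$, let $z$ equal 1 on reading edges and $dq_0^{2d-2}$ on the production edge. The production row gives $dq_0^{2d-2}/\gamma$. The bracket in \eqref{eq:row} becomes
\[
(d-1)\gamma q_0^{2d-1}+dq_0^{4d-4}.
\]
This equals 1 for $d=1$, and is less than $0.741+0.255<1$ for $d=2$. Both terms decrease in $d$ for $d\ge2$, because $2q_0^2<1$. Hence $\|B\|\le q/(\gamma q_0)$ for $q<q_0$, and the series in \eqref{eq:series} converges. The proof of Theorem \ref{thm:probing} now applies unchanged.

\end{document}
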